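\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\Ho}{\mathcal O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Optimal labyrinths in pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every pseudoconvex domain $D\subset\C^N$, Runge or not, contains $\Ho(D)$-convex labyrinths whose components are round balls in real hyperplanes. They can force every escaping path to make any prescribed square-summable sequence of jumps, and in bounded domains no other sequence can be forced. The construction works on all Stein manifolds. In the ball we also find the exact growth needed for a holomorphic function to tend to infinity along a labyrinth. In particular, no level set of a bounded holomorphic function on the ball is complete, which answers a question of Alarc\'on.
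\end{abstract}

\maketitle

\section{Introduction}

Charpentier and Kosi\'nski proved that every pseudoconvex domain $D\subset\C^N$ contains $\Ho(D)$-convex labyrinths with holomorphically contractible components \cite[Theorem 1.1]{CK}. When $D$ is Runge, their components can be taken to be images of convex sets under automorphisms of $\C^N$. Here a \emph{labyrinth} is a closed set such that every divergent path omitting it has infinite length, and a path $\gamma:[0,1)\to D$ is \emph{divergent} if it eventually leaves each compact subset of $D$. Globevnik introduced labyrinths to construct holomorphic functions whose level sets are \emph{complete}, that is, contain no divergent path of finite length \cite{G1,G2}. In the unit ball $\B_N$, Alarc\'on, Globevnik and L\'opez made them out of round balls in real hyperplanes \cite{AGL}, and these were used in \cite{AF1} to foliate $\B_N$ by complete discs. The most general result that we know of is due to Alarc\'on and Forstneri\v c \cite[Lemma 3.2]{AF2}. It gives labyrinths in any Stein manifold, with components that are convex in certain charts obtained from an embedding into a Euclidean space.

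The aim of this paper is to obtain genuinely flat components in every pseudoconvex domain, and to replace the lower bound on length by the optimal condition.

Throughout, $N\ge2$ and $X$ is a connected Stein manifold of dimension $N$. We fix a holomorphic atlas on $X$, and a distance $d$ which induces the topology and is locally bi-Lipschitz to the Euclidean distance in charts (any Riemannian distance will do). A \emph{flat ball} is a set which, in one of the given charts, is a closed round $(2N-1)$-dimensional ball in a real affine hyperplane. For a domain of $\C^N$ we always use the identity chart and the Euclidean distance. An \emph{exhaustion} is a sequence of nonempty $\Ho(X)$-convex compact sets $K_n\subset\intr K_{n+1}$ with union $X$. Given a finite or infinite sequence $(\lambda_j)$ of positive numbers, we say that a path $\gamma$ \emph{makes the jumps} $(\lambda_j)$ if there are parameters $u_j<v_j\le u_{j+1}$ with
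\[
d(\gamma(u_j),\gamma(v_j))\ge\lambda_j\quad\text{for all }j .
\]

\begin{thm}\label{main}
Let $(K_n)$ be an exhaustion of $X$. There are constants $c_n>0$ with the following property. For each $n$, let $(\lambda_{n,j})_j$ be a finite sequence of positive numbers with $\sum_j\lambda_{n,j}^2\le c_n$. Then there are sets $\Gamma_n\subset\intr K_{n+1}\setminus K_n$, each a finite union of pairwise disjoint flat balls, such that:
\begin{enumerate}[\rm(i)]
\item $K_n\cup\Gamma_n\cup\dots\cup\Gamma_{n'}$ is $\Ho(X)$-convex for all $n'\ge n$;
\item every path from $K_n$ to $\partial K_{n+1}$ that omits $\Gamma_n$ makes the jumps $(\lambda_{n,j})_j$.
\end{enumerate}
\end{thm}

If we take $J$ jumps equal to $\sqrt{c_n/J}$, the paths in (ii) have length at least $\sqrt{c_nJ}$, which is as large as we wish. So Theorem \ref{main} contains \cite[Theorem 1.1]{CK}, and its second part holds with neither the Runge hypothesis nor the automorphisms.

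The quadratic condition cannot be weakened. Say that a path \emph{eventually makes the jumps} $(\lambda_j)_{j\ge1}$ if it makes the jumps $(\lambda_j)_{j\ge j_0}$ for some $j_0$.

\begin{thm}\label{sharp}
Let $D\subset\C^N$ be a bounded pseudoconvex domain and let $(\lambda_j)_{j\geq1}$ be a sequence of positive numbers. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\sum_j\lambda_j^2<\infty$.
\item There are an exhaustion $(K_n)$ and finite unions of disjoint flat balls $\Gamma_n\subset\intr K_{n+1}\setminus K_n$ satisfying {\rm(i)}, such that every divergent path meeting only finitely many $\Gamma_n$ eventually makes the jumps $(\lambda_j)$.
\item There is $f\in\Ho(D)$ without critical points such that every divergent path on which $\re f$ is bounded above eventually makes the jumps $(\lambda_j)$.
\item There is a closed analytic subset of $D$, of positive dimension, in which every divergent path eventually makes the jumps $(\lambda_j)$.
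\end{enumerate}
The implications {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}$\Rightarrow${\rm(d)} hold with any $X$ in place of $D$.
\end{thm}

Globevnik's functions are unbounded on all divergent paths of finite length. On the other hand, no holomorphic function on $\B_N$ is unbounded on all divergent paths \cite{GS}. Theorem \ref{sharp} locates the threshold between these two facts.

\begin{cor}\label{holder}
Every pseudoconvex domain $D\subset\C^N$ carries a holomorphic function without critical points whose real part is unbounded above on every divergent path that is H\"older continuous of some exponent $\alpha>1/2$. If $D$ is bounded, every $f\in\Ho(D)$ is constant on some divergent path that is H\"older continuous of all exponents $\alpha<1/2$.
\end{cor}

Holomorphic convexity is used to find functions that are large on a labyrinth. In the ball we can say exactly how fast such functions must grow.

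\begin{thm}\label{growth}
Let $k:(0,1]\to[0,\infty)$ be nonincreasing, and consider the functions $f\in\Ho(\B_N)$ with
\begin{equation}\label{bound}
|f(z)|\le\exp\exp k(1-|z|),\qquad z\in\B_N .
\end{equation}
\begin{enumerate}[\rm(1)]
\item If $\int_0^1\sqrt{k(t)/t}\,dt=\infty$, one of these functions tends to infinity along a labyrinth of flat balls and is unbounded on every divergent path of finite length. All its level sets are therefore complete.
\item If $\int_0^1\sqrt{k(t)/t}\,dt<\infty$, no nonempty level set of any of these functions is complete.
\end{enumerate}
\end{thm}

Alarc\'on asked whether $\B_N$ admits a bounded holomorphic function all of whose level sets are complete \cite[Problem 3]{Al}. By (2) the answer is no, and not even one level set can be complete.

We leave two questions open. We do not know what happens in Corollary \ref{holder} at the exponent $\alpha=1/2$. Nor do we obtain foliations by complete discs of non-Runge domains: the method of \cite{AF1} also uses the Runge property to apply automorphisms of $\C^N$.

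The proof of Theorem \ref{main} has three steps. We first show that a sparse layer of small flat balls, tangent to a level set of a strictly plurisubharmonic function, can be added to a holomorphically convex set. This replaces the convexification of the boundary used in \cite{CK}. We then stack a bounded number of layers to force one jump, and finally we stack the resulting blocks. The staggering of layers in the second step is taken from \cite{AGL}. The principle that a sideways step of size $\lambda$ costs a thickness $\lambda^2$ goes back to Nadirashvili \cite{Na} and underlies \cite{G1,AGL}.

\section{Proof of Theorem \ref{main}}\label{sec2}

We use the Oka--Weil theorem and the following classical facts.
\begin{itemize}
\item If $K\subset X$ is compact and $\Ho(X)$-convex and $U\supset K$ is open, there is a smooth strictly plurisubharmonic exhaustion function which is negative on $K$ and positive off $U$ \cite[Theorem 5.1.6]{Hor}.
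\item The $\Ho(X)$-hull of a compact set equals its hull with respect to the continuous plurisubharmonic functions on $X$ \cite[Section 2.5]{F2}.
\item (Kallin) If a polynomial maps two polynomially convex compact sets into disjoint closed half-planes, their union is polynomially convex \cite[Theorem 1.6.19]{St}.
\end{itemize}

Let $\rho$ be a smooth strictly plurisubharmonic exhaustion function on $X$ without critical points in $\Sigma=\{a\le\rho\le b\}$, where $a<b$. By compactness and Taylor's formula there are constants $R_0>0$ and $C\ge1$ as follows. Each $x\in\Sigma$ lies in one of the given charts which, after a translation, provides coordinates $z$ centred at $x$ on a neighbourhood of the closure of $B_x=\{|z|<R_0\}$. The set $B_x$ contains all points $p$ with $d(p,x)<R_0/C$, and on $B_x$ we have
\begin{gather}
C^{-1}|z(p)-z(q)|\le d(p,q)\le C|z(p)-z(q)|,\label{lip}\\
|\rho-\rho(x)-\ell_x|\le C|z|^2,\qquad|\re P_x-\ell_x|\le C|z|^2,\label{taylor}\\
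\rho\ge\rho(x)+\re P_x+|z|^2/C.\label{levi}
\end{gather}
Here $\ell_x\neq0$ is the real differential of $\rho$ at $x$, and
\[
P_x=2\sum_i\rho_{z_i}(x)z_i+\sum_{i,j}\rho_{z_iz_j}(x)z_iz_j
\]
is the Levi polynomial. Following the gradient flow of $\rho$ and enlarging $C$, we may also assume:
\begin{equation}\label{flow}
\text{for $y\in\Sigma$ and $s\in[a,b]$ there is $x$ with $\rho(x)=s$, $d(x,y)\le C|s-\rho(y)|$.}
\end{equation}
For $x\in\Sigma$ and $0<r<R_0$ consider the flat ball
\[
\Delta(x,r)=\{|z|\le r,\ \ell_x=0\}\subset B_x .
\]
We write $\tau=Cr^2$. By \eqref{taylor},
\begin{equation}\label{onball}
|\rho-\rho(x)|\le\tau\quad\text{and}\quad|\re P_x|\le\tau\quad\text{on }\Delta(x,r).
\end{equation}

The first step is to add one layer.

\begin{lemma}\label{layer}
Let $0<r<R_0/(3C)$ and $s\in[a,b]$. Let $F\subset\{\rho=s\}$ be a finite set whose points are more than $6C^2r$ apart, and let $E\subset\{\rho\le s-3\tau\}$ be compact and $\Ho(X)$-convex. Then the balls $\Delta(x,r)$, $x\in F$, are pairwise disjoint, and $A=E\cup\bigcup_{x\in F}\Delta(x,r)$ is $\Ho(X)$-convex.
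\end{lemma}

\begin{proof}
Put $\Omega=\{\rho<s+2\tau\}$ and $W_x=\{p\in B_x\cap\Omega:\re P_x>-3\tau\}$ for $x\in F$. By \eqref{onball}, the open set $W_x$ contains $\Delta(x,r)$. By \eqref{levi}, on $W_x$ we have $\rho>s-3\tau$ and $|z|^2\le5C\tau\le(3Cr)^2$. Hence $W_x$ is relatively compact in $B_x$ and disjoint from $E$, and by \eqref{lip} the sets $W_x$ are pairwise disjoint. Moreover, the boundary of $W_x$ in $\Omega$ is contained in
\[
L_x=\{|z|\le3Cr,\ \re P_x\le-3\tau\}.
\]

Let $H$ be the $\Ho(X)$-hull of $A$. We claim that $H\cap W_x=\Delta(x,r)$. Fix $p\in W_x\setminus\Delta(x,r)$. In the coordinates $z$, both $L_x$ and $\Delta(x,r)$ are polynomially convex, and $P_x$ maps them into disjoint closed half-planes. By Kallin's lemma there is a polynomial $q$ in $z$ with $|q|<1$ on $L_x\cup\Delta(x,r)$ and $|q(p)|>1$. Set $v=\log^+|q|$ on $W_x$ and $v=0$ on $\Omega\setminus W_x$. Since $v$ vanishes near the boundary of $W_x$ in $\Omega$, it is a bounded continuous plurisubharmonic function on $\Omega$. Choose $\beta$ with $\beta\tau>\sup v$. The function equal to $\max\{v,\beta(\rho-s-\tau)\}$ on $\Omega$ and to $\beta(\rho-s-\tau)$ elsewhere is continuous and plurisubharmonic on $X$. It vanishes on $A$ and is positive at $p$. So $p\notin H$, as claimed.

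Thus $H$ is the disjoint union of the balls $\Delta(x,r)$ and the compact set $H_0=H\setminus\bigcup_xW_x$, which contains $E$. Suppose that $p\in H_0\setminus E$, and take $g\in\Ho(X)$ with $|g(p)|>1$ and $|g|<1$ on $E$. The function equal to $g$ near $H_0$ and to $0$ near the balls is a uniform limit on $H$ of functions in $\Ho(X)$. A close approximant has modulus less than $1$ on $A$ and greater than $1$ at $p$, which contradicts $p\in H$. Hence $H=A$.
\end{proof}

The second step is to force one jump.

\begin{lemma}\label{block}
There are an integer $m\ge1$ and a number $0<R_1<R_0/(3C)$ with the following property. Let $0<r\le R_1$ and $t'=t+4(m+1)\tau$, with $[t,t']\subset[a,b]$. Then there are finite sets $F_i\subset\{\rho=t+4i\tau\}$, $1\le i\le m$, each consisting of points more than $6C^2r$ apart, such that the \emph{block}
\[
G=\bigcup_{i=1}^m\bigcup_{x\in F_i}\Delta(x,r)
\]
satisfies:
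\begin{enumerate}[\rm(1)]
\item $G\subset\{t<\rho<t'\}$, its balls are pairwise disjoint, and $E\cup G$ is $\Ho(X)$-convex for every $\Ho(X)$-convex compact set $E\subset\{\rho\le t\}$;
\item every path from $\{\rho=t\}$ to $\{\rho=t'\}$ that omits $G$ reaches distance at least $r/(4C)$ from its starting point.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=r/(4C)$ and let $Y$ be a maximal subset of $\{\rho=t\}$ with mutual distances at least $\eta$. Suppose that $8C^2r<R_0/C$. By \eqref{lip} and a comparison of volumes, the number of points of $Y$ within distance $8C^2r$ of a given one is at most some integer $m=m(C,N)$. Colouring the points one at a time, we split $Y$ into classes $Y_1,\dots,Y_m$ so that the points of each class are more than $8C^2r$ apart.

For $y\in Y_i$, use \eqref{flow} to choose $x(y)\in\{\rho=t+4i\tau\}$ with $d(x(y),y)\le4mC^2r^2$. If $R_1$ is small, this is at most $\eta$. The points of $F_i=\{x(y):y\in Y_i\}$ are then more than $8C^2r-2\eta>6C^2r$ apart. By \eqref{onball}, the $i$th layer lies in $\{|\rho-t-4i\tau|\le\tau\}$. So (1) follows from $m$ applications of Lemma \ref{layer}.

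Let $\gamma$ be a path from $p\in\{\rho=t\}$ to $\{\rho=t'\}$ that stays at distance less than $\eta$ from $p$. By maximality there is $y\in Y$ with $d(p,y)<\eta$. Put $x=x(y)$. Then $\gamma$ stays within $3\eta$ of $x$, so it lies in $B_x\cap\{|z|\le r\}$. Since $t+4\tau\le\rho(x)\le t'-4\tau$, \eqref{taylor} gives $\ell_x\le-3\tau$ at the starting point of $\gamma$ and $\ell_x\ge3\tau$ at its end. Hence $\gamma$ meets $\Delta(x,r)$. This proves (2).
\end{proof}

Taking $r=4C\lambda$, we obtain a block which forces a jump $\lambda$ and has thickness
\begin{equation}\label{kappa}
t'-t=\kappa\lambda^2,\qquad\text{where }\kappa=64(m+1)C^3.
\end{equation}

For the last step, fix $n$ and choose $\rho$ negative on $K_n$ and positive off $\intr K_{n+1}$. Its minimum off $\intr K_{n+1}$ is positive. Since $\rho$ is proper, Sard's theorem gives $0<a<b$, both below this minimum, such that $[a,b]$ contains no critical value. Let
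\[
c_n=\min\{(b-a)/\kappa,\ (R_1/4C)^2\}.
\]
Put $t_0=a$ and $t_j=t_{j-1}+\kappa\lambda_{n,j}^2$, so that $t_j\le b$. Let $\Gamma_n$ be the union over $j$ of the blocks with $r=4C\lambda_{n,j}$ placed between the levels $t_{j-1}$ and $t_j$.

By Lemma \ref{block}(1), $E\cup\Gamma_n$ is $\Ho(X)$-convex for every $\Ho(X)$-convex compact set $E\subset K_n$. This gives (i) by induction on $n'$. A path from $K_n$ to $\partial K_{n+1}$ reaches the levels $t_0,t_1,\dots$ for the first time in this order. Applying Lemma \ref{block}(2) between consecutive hitting times gives (ii). \qed

\section{Proof of Theorem \ref{sharp}}

The converse part rests on Brownian motion along a complex curve. It involves no assumption on the shape of the labyrinth.

\begin{prop}\label{brown}
Let $U\subset\C^N$ be a bounded open set, $Z$ a closed analytic subset of $U$, and $x$ a point at which $Z$ has positive dimension. There is a random continuous path $M:[0,T]\to\overline U$ with $M_0=x$ such that, almost surely, $M_t\in Z$ for $t<T$, $M_T\in\partial U$, and $M$ has a parametrization that is H\"older continuous of all exponents $\alpha<1/2$. Moreover, for all $\lambda_1,\dots,\lambda_J>0$,
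\begin{equation}\label{mart}
\mathbb P\big(M\text{ makes the jumps }\lambda_1,\dots,\lambda_J\big)\sum_{j=1}^J\lambda_j^2\le4(\diam U)^2 .
\end{equation}
\end{prop}

\begin{proof}
Cutting by hyperplanes through $x$ and passing to a component, we may assume that $Z$ is an irreducible curve. Let $\nu:S\to Z$ be its normalization. As $S$ carries nonconstant bounded holomorphic functions, its universal covering is a map $\pi$ from the unit disc, and we can arrange that $\varphi=\nu\circ\pi$ sends $0$ to $x$. Let $\zeta_t$ be planar Brownian motion started at $0$, let $T$ be its exit time from the disc, and put $M_t=\varphi(\zeta_t)$ for $t<T$. Since $\varphi$ is bounded and harmonic, $M_t$ has a limit $M_T$ as $t\uparrow T$ almost surely. Setting $M_t=M_T$ for $t>T$, we get a bounded continuous martingale.

Suppose that $M_T\in U$, so that $M_T\in Z$. Since $\nu$ is proper and finite, $\pi(\zeta_t)$ stays in one closed coordinate disc of $S$ for $t$ close to $T$. Then $\zeta_t$ stays in a single compact lift of that disc, which contradicts $|\zeta_t|\to1$. So $M_T\in\partial U$.

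Let $V_t=2\int_0^t|\varphi'(\zeta_s)|^2ds$ be the sum of the quadratic variations of the real coordinates of $M$. Almost surely it is finite and strictly increasing on $[0,T]$. Each coordinate is a Brownian motion run with its own quadratic variation \cite[Chapter V, \S1]{RY}. Hence $|M_t-M_s|=O(|V_t-V_s|^\alpha)$ for every $\alpha<1/2$, and $V$ is the required parameter.

Define stopping times by $\sigma_0=0$ and
\[
\sigma_j=\inf\{t>\sigma_{j-1}:|M_t-M_{\sigma_{j-1}}|=\lambda_j/2\},\qquad\inf\emptyset=\infty .
\]
Martingale increments are orthogonal, so
\[
\sum_{j=1}^J\frac{\lambda_j^2}4\,\mathbb P(\sigma_j<\infty)\le\sum_{j=1}^J\mathbb E|M_{\sigma_j}-M_{\sigma_{j-1}}|^2=\mathbb E|M_{\sigma_J}-x|^2\le(\diam U)^2 .
\]
If $M$ makes the jumps with parameters $u_j<v_j$, then $\sigma_j\le v_j$ for all $j$. Indeed, by induction $\sigma_{j-1}\le u_j$, and one of $M_{u_j}$, $M_{v_j}$ is at distance at least $\lambda_j/2$ from $M_{\sigma_{j-1}}$. This proves \eqref{mart}.
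\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a)$\Rightarrow$(b). Take any exhaustion of $X$ and choose $j_1<j_2<\cdots$ with $\sum_{j\ge j_n}\lambda_j^2\le c_n$. Apply Theorem \ref{main} to the sequences $(\lambda_j)_{j_n\le j<j_{n+1}}$. Let $\gamma$ be a divergent path which starts in $\intr K_{n_0}$ and omits $\Gamma_n$ for $n\ge n_0$. For each such $n$, apply (ii) between the first visits of $\gamma$ to $\partial K_n$ and $\partial K_{n+1}$. This shows that $\gamma$ makes the jumps $(\lambda_j)_{j\ge j_{n_0}}$.

(b)$\Rightarrow$(c). We argue as in \cite[Section 2]{AF2}. By \cite[Theorem 2.1]{F1}, a holomorphic function without critical points near an $\Ho(X)$-convex compact set is a uniform limit on that set of such functions on $X$. Start from any $f_0\in\Ho(X)$ without critical points. Near each ball of $\Gamma_n$, a coordinate plus a large constant has no critical points and has real part greater than $n+1$. So we find inductively $f_n\in\Ho(X)$ without critical points such that $\re f_n>n+1$ on $\Gamma_n$ and $|f_n-f_{n-1}|<\varepsilon_n<2^{-n}$ on $K_n$. If each $\varepsilon_n$ is chosen small enough, the Cauchy estimates show that $f=\lim f_n$ has no critical points. Since $\re f>n$ on $\Gamma_n$, a path on which $\re f$ is bounded above meets only finitely many $\Gamma_n$.

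(c)$\Rightarrow$(d). Take a nonempty level set of $f$.

(d)$\Rightarrow$(a). Apply Proposition \ref{brown} to the given analytic set, with $U=D$. If $\sum\lambda_j^2=\infty$, then by \eqref{mart}, for each $j_0$, the path $M$ makes the jumps $(\lambda_j)_{j\ge j_0}$ with probability zero. So almost surely $M|_{[0,T)}$ is a divergent path that contradicts (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{holder}]
Let $f$ be given by (c) for $\lambda_j=1/(\sqrt j\log(j+1))$. If an $\alpha$-H\"older path on $[0,1)$ eventually makes these jumps, then $\lambda_j^{1/\alpha}=O(v_j-u_j)$, so $\sum\lambda_j^{1/\alpha}<\infty$. This is false for $\alpha>1/2$. The second assertion is Proposition \ref{brown} applied to a level set.
\end{proof}

\begin{rem}
In a domain $D\subset\C^N$, the hypothesis of Theorem \ref{main} is also optimal in each single shell, up to the value of $c_n$. Let $\Gamma_n$ be any compact set disjoint from $K_n$ such that $K_n\cup\Gamma_n$ is $\Ho(D)$-convex. The Oka--Weil theorem gives $f\in\Ho(D)$ which vanishes at a point of $K_n$ and has no zero on $\Gamma_n$. Proposition \ref{brown}, applied to its zero set in $U=\intr K_{n+1}$, shows that (ii) implies $\sum_j\lambda_{n,j}^2\le4(\diam K_{n+1})^2$.
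\end{rem}

\section{Proof of Theorem \ref{growth}}

Since $k$ is monotone, the integral in the theorem converges if and only if $\sum_n\sqrt{2^{-n}k(2^{-n})}$ does.

\begin{proof}[Proof of {\rm(1)}]
We use Section \ref{sec2} with $X=\C^N$, $\rho=|z|^2$ and $[a,b]=[1/2,1]$, so that $C$, $m$, $R_1$ and $\kappa$ depend only on $N$. Put $Q=32C$ and $B=\log(2Q^{m+1})$.

We first choose the jumps. Let $k_n=\lfloor k(2^{-n})/B\rfloor$ for $n\ge0$, and $k_{-1}=0$. These integers are nondecreasing and tend to infinity, and $\sum2^{-n/2}\sqrt{k_n}=\infty$. For $j\ge1$ and a small $\varepsilon>0$ put
\[
n(j)=\min\{n:k_n\ge j\},\qquad\lambda_j^2=\varepsilon\sum_{n\ge n(j)}\frac{2^{-n}}{k_n}.
\]
Then $(\lambda_j)$ is nonincreasing and $\sum_{i\ge j}\lambda_i^2\le2\varepsilon\,2^{-n(j)}$. For $k_{n-1}<j\le k_n$ we have $\lambda_j^2\ge\varepsilon2^{-n}/k_n$. Hence, by partial summation,
\[
\sum_j\lambda_j\ge\sqrt\varepsilon\sum_n2^{-n/2}\big(\sqrt{k_n}-\sqrt{k_{n-1}}\big)=\infty .
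\]
Let $t_j=1-\kappa\sum_{i>j}\lambda_i^2$ for $j\geq0$. If $\varepsilon$ is small, then $t_0\ge1/2$, $4C\lambda_1\le R_1$ and
\begin{equation}\label{depth}
1-t_{j-1}\le2^{-n(j)}\qquad(j\ge1).
\end{equation}
Between the levels $t_{j-1}$ and $t_j$ place a block with $r=4C\lambda_j$, and let $\Gamma$ be the union of these blocks. A divergent path in $\B_N$ that meets only finitely many blocks eventually makes the jumps $(\lambda_j)$, so it has infinite length. It remains to find $f$ satisfying \eqref{bound} and tending to infinity along $\Gamma$. We use sums of peak functions, as in the construction of inner functions \cite{Low}.

Number all the layers consecutively by $l=1,2,\dots$. Let the $l$th layer have radius $r_l$ and set of centres $F_l\subset\{|z|^2=s_l\}$. The radii are nonincreasing, the points of $F_l$ are more than $6r_l$ apart, and
\begin{equation}\label{gaps}
4r_l^2\le s_{l+1}-s_l\le8Cr_l^2 .
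\end{equation}
Define
\[
g_l(z)=\sum_{x\in F_l}\exp\Big(Q^lr_l^{-2}\big(2\langle z,x\rangle-2s_l+r_l^2\big)\Big).
\]
The term indexed by $x$ has modulus $\exp\big(Q^lr_l^{-2}(|z|^2-s_l+r_l^2-|z-x|^2)\big)$. As the centres are separated, there is $C_0=C_0(N)$ with
\[
\sum_{x\in F_l}e^{-|z-x|^2/(2r_l^2)}\le C_0\qquad(z\in\C^N).
\]
Therefore
\begin{equation}\label{gl}
|g_l(z)|\le C_0\exp\big(Q^lr_l^{-2}(|z|^2-s_l+r_l^2)\big).
\end{equation}
If $z\in\Delta(x,r_l)$ with $x\in F_l$, then $|z|^2-s_l=|z-x|^2\le r_l^2$. So the term indexed by $x$ has modulus $e^{Q^l}$. Any other centre $x'$ satisfies $|z-x'|\ge5r_l$, and its term has modulus at most $e^{-|z-x'|^2/(2r_l^2)}$. Thus $|g_l|\ge e^{Q^l}-C_0$ on the $l$th layer.

The balls $D_l=\{|z|^2\le s_l+r_l^2\}$ exhaust $\B_N$, and $D_l$ contains the $l$th layer. By \eqref{gaps} and \eqref{gl}, on $D_l$ we have $|g_l|\le C_0e^{2Q^l}$ and
\begin{align*}
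|g_i|&\le C_0e^{-Q^i}&&\text{for }i>l,\\
|g_i|&\le C_0\exp\big(8C(l-i+1)Q^i\big)\le C_0e^{Q^l/2}&&\text{for }i<l.
\end{align*}
The last inequality uses $(l-i+1)Q^i\le2Q^{l-1}$. Hence $f=\sum_lg_l$ is holomorphic on $\B_N$. On the $l$th layer,
\[
|f|\ge e^{Q^l}-C_0\,l\,e^{Q^l/2}-O(1),
\]
which tends to infinity with $l$. On $D_l$ we have $|f|\le C_1e^{2Q^l}$, with $C_1$ independent of $l$.

If $t_{j-1}\le|z|^2\le t_j$, then $z\in D_{mj+1}$, so $|f(z)|\le C_1\exp(e^{Bj})$. By \eqref{depth}, $k(1-|z|)\ge k(2^{-n(j)})\ge Bj$. Since $f$ is bounded on $\{|z|^2\le t_0\}$, a small positive multiple of $f$ satisfies \eqref{bound}.
\end{proof}

For the second part we show that a complete curve must have very large area.

\begin{prop}\label{area}
Let $Z$ be a nonempty closed complex curve in $\B_N$, and let $A_n$ be the area of $Z\cap\{|z|^2\le1-2^{-n}\}$. If
\[
\sum_n\sqrt{2^{-n}\log(2+A_n)}<\infty,
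\]
then $Z$ contains a divergent path of finite length.
\end{prop}

\begin{proof}
We may assume that $Z$ is irreducible. Let $\nu:S\to Z$ be its normalization. Give $S$ the induced metric, with area element $dA$ and intrinsic distance $d_S$. This metric is conformal with isolated zeros. The zeros are harmless, because the measures $\Delta u\,dA$ and $\langle\nabla u,\nabla v\rangle\,dA$ depend only on the conformal structure. The function $w=1-|\nu|^2$ takes values in $(0,1]$ and satisfies $\Delta w=-4$.

Fix a smooth function $\chi$ on $S$ with compact support, with $0\le\chi\le4$ and $\mu=\int\chi\,dA>0$. Let $S'\Subset S$ be any smoothly bounded domain containing $\supp\chi$, and solve $-\Delta u=\chi$ in $S'$ with $u=0$ on $\partial S'$. By the maximum principle, $0\le u\le w\le1$. All the integrals below are over subsets of $S'$.

For $\delta>0$, the function $\min\{w,\delta\}$ is positive and superharmonic, and its Riesz measure dominates the restriction of $4\,dA$ to $\{w<\delta\}$. So the Green potential in $S'$ of that restriction is at most $\delta$. By the symmetry of the Green function,
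\begin{equation}\label{pot}
4\int_{\{w<\delta\}}u\,dA\le\delta\mu .
\end{equation}
For $\varepsilon>0$, integration by parts gives
\begin{equation}\label{energy}
\int\frac{|\nabla u|^2}{u+\varepsilon}\,dA=\int\chi\log\Big(1+\frac u\varepsilon\Big)dA\le\mu\log\Big(1+\frac1\varepsilon\Big).
\end{equation}
The sets $E_n=S'\cap\{2^{-n}\le w<2^{1-n}\}$, $n\ge0$, cover $S'$, and $E_n$ has area at most $A_n$. Take $\varepsilon=2^{-n}/(1+A_n)$. By \eqref{pot}, $\int_{E_n}(u+\varepsilon)\,dA\le(\mu+1)2^{-n}$. The Cauchy--Schwarz inequality and \eqref{energy} now yield
\[
\int_{E_n}|\nabla u|\,dA\le(\mu+1)\sqrt{2^{-n}\big(n+\log(2+A_n)\big)}.
\]
Summing over $n$, we get $\int|\nabla u|\,dA\le L$ with $L<\infty$ independent of $S'$.

Let $R=d_S(\supp\chi,\partial S')$ and $\psi=\max\{R-d_S(\cdot,\supp\chi),0\}$. This function is $1$-Lipschitz, equals $R$ on $\supp\chi$ and vanishes on $\partial S'$. Therefore
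\[
\mu R=\int\chi\psi\,dA=\int\langle\nabla u,\nabla\psi\rangle\,dA\le L .
\]
As $S'$ is arbitrary, the $(L/\mu+1)$-neighbourhood of $\supp\chi$ is not relatively compact. By the Hopf--Rinow theorem for length spaces \cite[Theorem 2.5.28]{BBI}, $(S,d_S)$ is not complete. Joining the terms of a rapidly Cauchy sequence without a limit, we obtain a divergent path of finite length in $S$. Its image under the proper map $\nu$ is the required path.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
Let $f$ satisfy \eqref{bound}, let $x\in\B_N$ and put $c=f(x)$. Restricting to a two-dimensional linear subspace containing $x$, we may assume that $N=2$. If $f$ is now constant, a radius is the required path. Otherwise $Z=\{f=c\}$ is a nonempty curve.

By the Poincar\'e--Lelong formula, the Riesz measure of $\log|f-c|$ dominates a fixed multiple of the area measure of $Z$. Let $I(r)$ be the mean of $\log|f-c|$ over the sphere of radius $r$. Jensen's formula gives, for $1/2\le r<R<1$,
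\[
(R-r)\operatorname{area}\big(Z\cap\{|z|\le r\}\big)\le C_2\big(I(R)-I(1/2)\big),
\]
where $C_2$ is an absolute constant and $I(1/2)$ is finite. For $n\geq1$ take $r^2=1-2^{-n}$ and $R=1-2^{-n-2}$, so that $R-r\ge2^{-n-2}$. By \eqref{bound}, $A_n=O\big(2^n\exp k(2^{-n-2})\big)$. Hence
\[
\log(2+A_n)\le k(2^{-n-2})+n+O(1),
\]
and Proposition \ref{area} applies.
\end{proof}

\end{document}
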